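\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,mathrsfs}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\LL}{\mathcal L}
\newcommand{\TT}{\mathcal T}
\newcommand{\FF}{\mathcal F}
\newcommand{\CC}{\mathscr C}
\newcommand{\pom}{\partial\Omega}
\newcommand{\dr}{\partial}
\newcommand{\Sq}{\mathsf S}
\newcommand{\Nq}{\mathsf N}
\newcommand{\one}{\mathbf 1}
\newcommand{\fv}{\mathfrak v}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fw}{\mathfrak w}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}

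\begin{document}

\title[The parabolic Regularity problem]{The $L^p$ Regularity problem for parabolic operators with a Carleson condition on the divergence of the coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we determine when the Regularity problem for $-\dr_tu+\dv(A\nabla u)=0$ is solvable for some $p\in(1,\infty)$, on Lipschitz cylinders and on time-varying graph domains of Lewis--Murray type. Dindo\v{s}, Li and Pipher proved solvability on cylinders under a Carleson condition on all first derivatives of $A$.

We impose a Carleson condition only on the divergence of the columns of $A$, so the coefficients may be discontinuous in every variable. We prove that solvability is then equivalent to a Carleson condition on the conormal flux of $A$, and that its range is dual to that of the adjoint Dirichlet problem. Every bounded measurable elliptic matrix with divergence-free columns satisfies both conditions. The result is deduced from a criterion that is necessary and sufficient for arbitrary bounded measurable coefficients.
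\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Regularity problem asks for nontangential $L^p$ control of the gradient of a solution by one derivative of its boundary values. We give necessary and sufficient conditions for its solvability for
\[
Lu=-\dr_tu+\dv(A\nabla u)=0\qquad\text{in }\Omega\subset\R^n\times\R,\quad n\ge2 .
\]
Throughout, $A(X,t)$ is real, bounded, measurable and uniformly elliptic. It need not be symmetric. The adjoint is $L^*=\dr_t+\dv A^T\nabla$.

Write $Z=(X,t)$, let $B(Z,r)$ be a parabolic ball, and let $\delta$ be the parabolic distance to $\pom$. We write $k\in CM$ if
\[
\iint_{B(q,r)\cap\Omega}|k|^2\,\frac{dZ}{\delta}\le Cr^{n+1}\qquad(q\in\pom,\ r>0).
\]
Call a bounded matrix $M$ a \emph{DKP matrix} (after Dahlberg, Kenig and Pipher) if $M=M^1+M^2$, where $M^1$ is bounded and
\begin{equation}\label{DKP}
\delta\nabla M^1,\quad\delta^2\dr_tM^1,\quad M^2\in CM .
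\end{equation}

For elliptic equations with such coefficients, the Dirichlet problem was solved in \cite{KP}, and the Regularity problem in \cite{DHP} and \cite{MPT}; see also \cite{Fen}. For the parabolic Dirichlet problem see \cite{HL,DPP}. Dindo\v{s}, Li and Pipher \cite{DLP} solved the parabolic Regularity problem on Lipschitz cylinders, in the range dual to the adjoint Dirichlet problem. They assume a Carleson condition on the derivatives of $A$ or on its oscillation, and either assumption makes $A$ a DKP matrix. They leave time-varying domains open.

A separate theory treats coefficients independent of the transversal variable \cite{AEN,DPU}. For general coefficients, Regularity implies solvability of the adjoint Dirichlet problem \cite{DD}. The converse is known when Regularity already holds for one exponent, by \cite{DN} on cylinders and by \cite{Din} on Lewis--Murray graphs.

Condition \eqref{DKP} forces a matrix to be nearly constant on most Whitney boxes. We show that this is far more than the Regularity problem requires.

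\subsection{Main Results and Methodology}

Our domain $\Omega$ is either a Lewis--Murray graph domain or a cylinder over a bounded Lipschitz domain with connected boundary. These domains, the measure $\sigma$, the scale $r_0$ and the problems $(R)_p$ and $(D^*)_p$ are defined in Section~\ref{S.form}. We replace \eqref{DKP} by
\begin{equation}\label{Div}
\dv(Ae_j)=\dv E_j+g_j,\qquad E_j,\ \delta g_j\in CM,\qquad 1\le j\le n .
\end{equation}
A function $\theta(q,r)$ on $\pom\times(0,r_0)$ is called \emph{Carleson} if
\[
\int_0^r\int_{B(q,r)\cap\pom}\theta(q',s)^2\,\frac{d\sigma(q')\,ds}{s}\le Cr^{n+1}\qquad(q\in\pom,\ r<r_0).
\]
Let $\CC(q,r)$ be the set of $\varphi\in C_c^1(B(q,r))$ with $r|\nabla\varphi|+r^2|\dr_t\varphi|\le1$, and put
\[
\theta_A(q,r)=r^{-n-1}\sup\Big\{\Big|\iint_\Omega A^T\nabla\varphi\,dZ\Big|:\ \varphi\in\CC(q,r),\ \int_{\pom}\varphi\,d\sigma=0\Big\}.
\]
This number measures the oscillation of the conormal $A^T\nu$ at scale $r$, in a weak sense.

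\begin{theorem}\label{T.div}
Assume \eqref{Div}. Then $(R)_p$ is solvable for some $p\in(1,\infty)$ if and only if $\theta_A$ is Carleson. In that case there is $p_0\in(1,\infty]$ such that, for $1<p<\infty$,
\begin{equation}\label{range}
(R)_p\iff(D^*)_{p'}\iff p<p_0 .
\end{equation}
\end{theorem}

Both conditions are linear in $A$, and they hold for a large explicit class.

\begin{corollary}\label{C.BM}
Let the elliptic matrix $A$ be a finite sum $\sum_kB_kM_k$. Suppose that each $M_k$ is a DKP matrix, and that each $B_k$ is bounded and measurable with $\dv(B_ke_j)=0$ for all $j$. Then \eqref{range} holds for some $p_0>1$. If moreover $\Omega=\R^n_+\times\R$ and $\dv(Ae_n)=0$, then $p_0=\infty$.
\end{corollary}

Taking a single term with $B_1=I$ gives the main theorem of \cite{DLP} and extends it to time-varying graphs. But $B_k$ needs no regularity in any variable. For instance, it may be any diagonal matrix whose $j$th entry is a bounded measurable function independent of $x_j$. Appendix~\ref{S.ex} shows that the condition on $\theta_A$ does not follow from \eqref{Div}.

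Hypothesis \eqref{Div} says that the functions $x_j$ are solutions up to a Carleson error. If $x_j$ and $\delta$ are allowed to be replaced by nearby functions, no hypothesis on $A$ remains. We call the replacements \emph{approximate coordinates} (Definition~\ref{D.sys}).

\begin{theorem}\label{T.gen}
For an arbitrary bounded measurable elliptic $A$, the following are equivalent.
\begin{enumerate}
\item $(R)_p$ is solvable for some $p\in(1,\infty)$.
\item Some system of approximate coordinates for $L$ has Carleson flux.
\item Such systems exist, and all of them have Carleson flux.
\end{enumerate}
If they hold, so does \eqref{range}, for some $p_0\in(1,\infty]$.
\end{theorem}

Since (2) implies (3), any one system decides the question. Theorem~\ref{T.div} is the case where a system can be written down. We do not compute $p_0$ beyond \eqref{range}, and we do not treat rougher boundaries.

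The proof has two parts. First, solutions are approximated at the boundary by linear combinations of the approximate coordinates, with square summable errors. This adapts the iteration of David, Li and Mayboroda \cite{DLM}. The boundary Harnack principle takes the place of constant coefficient theory. We pass to $A_\infty$ by the argument of Fefferman, Kenig and Pipher \cite{FKP}, as is done for DKP operators in \cite{BTZ,BES}.

Second, we extend the datum to an almost solution and estimate the remainder by duality. This scheme comes from \cite{DHP,MPT,Fen}, and the form of the extension is borrowed from homogenization \cite{AL}. The main new point is Lemma~\ref{L.bil}, an integration by parts in which no derivative falls on the coefficients.

\section{Formulation of the Regularity problem}\label{S.form}

\subsection{Domains and boundary value problems}
Write $X=(x,x_n)$. We consider two types of domain.
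\begin{itemize}
\item[(G)] $\Omega=\{x_n>\psi(x,t)\}$, where $\psi$ is Lipschitz for the parabolic distance and $D_t^{1/2}\psi$ is in parabolic BMO. Here $r_0=\infty$. Cylinders over Lipschitz graphs are included.
\item[(B)] $\Omega=\mathcal O\times\R$, where $\mathcal O$ is a bounded Lipschitz domain with connected boundary. Here $r_0$ is small compared with the size of the coordinate charts.
\end{itemize}
Connectedness is needed because the homogeneous norm below does not compare values on different components. The measure $\sigma$ is $d\mathcal H^{n-1}dt$. In case (G) we identify $\pom$ with $\R^{n-1}\times\R$, so that $d\sigma\approx dx\,dt$. Put
\[
\|f\|_{\dot L^p_{1,1/2}}=\|\nabla_xf\|_p+\|D_t^{1/2}f\|_p ,
\]
with the tangential gradient in case (B).

Let $N$ be the nontangential maximal function. Let $\widetilde N$ be its version with $L^2$ averages over the balls $B(Z,\delta(Z)/2)$. Their $L^p$ norms do not depend on the aperture, up to constants.

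\begin{definition}
We say that $(R)_p$ is solvable if $\|\widetilde N(\nabla u)\|_p\le C\|f\|_{\dot L^p_{1,1/2}}$ for every compactly supported Lipschitz $f$, where $u$ is the solution of $Lu=0$ given by the parabolic measure. We say that $(D^*)_p$ is solvable if $\|Nv\|_p\le C\|f\|_p$ for the corresponding solutions of $L^*v=0$ with data $f\in C_c(\pom)$.
\end{definition}

On cylinders these $u$ are energy solutions, and by density the definition agrees with that of \cite{DLP}.

\subsection{Approximate coordinates}

\begin{definition}\label{D.sys}
Let $\Omega$ be of type (G). Let $U=(U_1,\dots,U_n)$ be continuous in $\Omega$, with $\nabla U\in L^2_{\rm loc}$. Put $w_j=U_j-x_j$ for $j<n$, and $w_n=U_n$. We call $U$ a \emph{system of approximate coordinates} if, for all $j$,
\[
|w_j|\le C\delta,\qquad w_n\ge\delta/C,\qquad LU_j=\dv E_j+g_j\quad\text{with }E_j,\ \delta g_j\in CM .
\]
Its fluxes and their oscillations are
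\begin{gather*}
\FF_j(\varphi)=\iint_\Omega\big(A\nabla U_j\cdot\nabla\varphi-w_j\,\dr_t\varphi\big)\,dZ,\\
\vartheta_j(q,r)=r^{-n-1}\sup\Big\{|\FF_j(\varphi)|:\ \varphi\in\CC(q,r),\ \int_{\pom}\varphi\,dx\,dt=0\Big\}.
\end{gather*}
The system has \emph{Carleson flux} if every $\vartheta_j$ is Carleson.
\end{definition}

By Caccioppoli's inequality, $\nabla U$ has bounded $L^2$ averages on Whitney boxes. Hence $|\FF_j(\varphi)|\lesssim r^{n+1}$ for all $\varphi\in\CC(q,r)$.

In case (B), cover $\dr\mathcal O$ by finitely many coordinate cylinders $\mathcal Z_i$, with $\mathcal O$ lying above a Lipschitz graph in $8\mathcal Z_i$. A system then consists of one $U$ for each chart, defined near the boundary in $4\mathcal Z_i\times\R$. Its flux is tested for $q\in2\mathcal Z_i\times\R$ and $r<r_0$. We treat case (G) until Section~\ref{S.loc}.

\section{Preliminaries}

\subsection{Flattening the boundary}
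Fix an even $P\in C_c^\infty(\R^{n-1}\times\R)$ with $P\ge0$, $P(0)>0$ and $\int P=1$. Let $P_s$ denote convolution with its parabolic dilate. For small $\epsilon_0$ put
\[
\rho(x,r,t)=r+P_{\epsilon_0r}\psi(x,t),\qquad\Phi(x,r,t)=(x,\rho,t).
\]
This is the Dahlberg--Kenig--Ne\v{c}as--Stein map from $\HH=\{r>0\}$ onto $\Omega$. It is parabolically bi-Lipschitz, $|\rho_r-1|\le1/2$ and $\delta\circ\Phi\approx r$. By \cite[Chapter I, Lemma A]{HL},
\begin{equation}\label{rho}
|\rho_r-1|+r|\rho_t|+r|\nabla^2\rho|+r^2|\nabla\rho_t|\in CM\cap L^\infty .
\end{equation}

We identify functions with their pull-backs. The operators $\rho_rL$ and $\rho_rL^*$ become
\[
\LL=-\TT+\dv\hat A\nabla,\qquad\LL^*=\TT+\dv\hat A^T\nabla,\qquad\TT=\rho_r\dr_t-\rho_t\dr_r ,
\]
with $\hat A$ bounded and elliptic. The vector field $\TT$ is antisymmetric and $\TT x_j=0$. In Sections \ref{S.dir}--\ref{S.reg} we write $A$ for $\hat A$. A system still satisfies $\LL U_j=\dv E_j+g_j$ with $E_j,rg_j\in CM$, and
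\[
\FF_j(\varphi)=\iint\big(\hat A\nabla U_j\cdot\nabla\varphi-w_j\TT\varphi\big).
\]

Let $Q_s(q)$ be the boundary parabolic cube of radius $s$ about $q$, and let $T_s(q)=Q_s(q)\times(0,s)$. We write $\|k\|_T=(\fint_T|k|^2)^{1/2}$. A function $\varphi\in\CC(q,s)$ pulls back to one supported in $T_{Cs}(q)$, with
\[
s|\nabla\varphi|+s^2|\TT\varphi|+rs|\dr_t\varphi|\lesssim1 .
\]
Conversely, suppose that $\varphi$ is $C^1$, is supported in $T_s(q)$, is independent of $r$ for $r<cs$, and satisfies $s|\nabla\varphi|+s^2|\dr_t\varphi|\le1$. Then it is the pull-back of a bounded multiple of an element of $\CC(q,Cs)$.

The letter $Q$ denotes a dyadic parabolic cube of side $\ell=\ell(Q)$ and centre $q_Q$. Let $W_Q=Q\times(\ell,2\ell)$. Let $\eta_Q\ge0$ be a smooth partition of unity adapted to these boxes, with supports $W_Q'$. Two cubes are \emph{neighbours} if these supports meet. We fix enlarged Whitney boxes $W_Q^*\Subset W_Q^{**}$, with $W_Q^*$ containing $W'_{Q'}$ for all neighbours $Q'$ of $Q$.

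The letter $K$ denotes large constants fixed by the geometry. We fix a smooth nonincreasing $\chi$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$.

\subsection{Basic parabolic estimates}
We use the standard theory for bounded measurable coefficients on Lip$(1,1/2)$ domains; see \cite{Nys,FSY,HL} and the accounts in \cite{AEN,BFHH}. This includes the maximum principle, Harnack's inequality and the Gaussian upper bound for the Green function $G$. It also includes the Caccioppoli, Moser and H\"older estimates up to a part of the boundary where a solution vanishes.

Let $\omega_*^Y$ be the adjoint parabolic measure. Put $Z_s^\pm=(x_q,s/2,t_q\pm s^2/2)$. We need four further facts from these sources.

\smallskip
\noindent(P1) If $\hat Y$ is a boundary point nearest to $Y$, then $\omega_*^Y(B(\hat Y,K\delta(Y)))\ge1/2$.

\smallskip
\noindent(P2) If $v_1,v_2>0$ solve $\LL v=0$ in $T_s(q)$ and vanish on $Q_s(q)$, then
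\[
v_1/v_2\le C_0\,v_1(Z_s^+)/v_2(Z_s^-)\qquad\text{in }T_{s/C_0}(q).
\]

\noindent(P3) Given $Q_0$, put $R_0=K\ell(Q_0)$ and $Q_0^*=Q_{R_0}(q_{Q_0})$. Choose a pole $Y$ at distance $\approx R_0$ from both $Q_0$ and the boundary, earlier than $T_{8R_0}(q_{Q_0})$ by a time $\approx R_0^2$. Write $\mu=\omega_*^Y$ and $G=G(\cdot,Y)$. Then $\mu(Q_0)\approx1$, $\mu$ is doubling on $2Q_0^*$, and
\[
G(Z_s^\pm)\approx\sup_{T_s(q)}G\approx s^{-n}\mu(Q_s(q))\qquad(q\in Q_0^*,\ s\le R_0).
\]

\noindent(P4) $(D^*)_{p'}$ is solvable if and only if these measures have densities satisfying $\|d\mu/dx\,dt\|_{L^p(Q_0^*)}\lesssim|Q_0|^{-1/p'}$. This holds for some $p>1$ if and only if they are uniformly in $A_\infty(Q_0^*)$. The set of such $p$ is an open interval $(1,p_0)$.

\subsection{Some real analysis}
For a sequence $b=(b_Q)$ put $\Sq b=(\sum b_Q^2\one_Q)^{1/2}$ and $\Nq b=\sup|b_Q|\one_Q$. We call $\kappa=(\kappa_Q)$ Carleson if $\sum_{Q\subset Q_0}\kappa_Q^2|Q|\le C|Q_0|$ for all $Q_0$. A family of cubes is Carleson if its indicator is. Let $\mathcal M$ be the parabolic maximal operator. Put
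\[
\fw_Q(k)=|Q|^{-1}\sup_\varphi\Big|\int k\varphi\,dx\,dt\Big| ,
\]
where $\varphi$ has mean zero, is supported in $KQ$, and has parabolic Lipschitz constant at most $1/\ell$.

\begin{lemma}\label{L.real}
Let $1<p<\infty$.
\begin{enumerate}
\item[(a)] If $\kappa$ is Carleson, then $\|\Sq(\kappa b)\|_p\lesssim\|\Nq b\|_p$ and $\sum\kappa_Q^2|b_Q||Q|\lesssim\|\Nq b\|_1$.
\item[(b)] If $\sum_{Q\subset Q_0}b_Q^2|Q|\le\int_{KQ_0}H$ for all $Q_0$, then $\|(\Sq b)^2\|_p\lesssim\|H\|_p$.
\item[(c)] Suppose that $b$ is bounded and that, for each $Q_0$, $\sum_{Q\subset Q_0}b_Q^2\one_Q\le C$ on at least half of $Q_0$. Then $b$ is Carleson.
\item[(d)] If $k\in CM$, then $\|k\|_{T_s(q)}$ is a Carleson function. If $r\nabla k$ and $r^2\dr_tk$ are in $CM$, then so is $\inf_c\|k-c\|_{T_s(q)}$.
\item[(e)] $\|\Sq\fw(k)\|_p\lesssim\|k\|_p$. In particular $\fw(k)$ is Carleson when $k\in L^\infty$.
\end{enumerate}
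\end{lemma}

\begin{proof}
These facts are standard. Parts (a) and (b) are the dyadic tent space inequalities of \cite{CMS}, and (c) is the John--Str\"omberg lemma. The first claim of (d) is Fubini's theorem. For the second, use Hardy's inequality in $r$ and Poincar\'e's inequality on the upper half of the box.

Part (e) is the bound for Wilson's intrinsic square function \cite{Wil}. In the parabolic setting, Calder\'on's formula with Littlewood--Paley operators $\Delta_s$ gives
\[
\fw_Q(k)\lesssim\int_0^\infty\min(s/\ell,\ell/s)\,\mathcal M(\Delta_sk)\,\frac{ds}s\qquad\text{on }Q,
\]
and the Fefferman--Stein inequality applies.
\end{proof}

Given a system, we put
\[
\gamma(q,s)=\big\||E|+r|g|+|\rho_r-1|+r|\rho_t|\big\|_{T_s(q)} .
\]
This is a bounded Carleson function. The sequences $\gamma_Q=\gamma(q_Q,K\ell)$ and $\vartheta_{j,Q}=\vartheta_j(q_Q,K\ell)$ are Carleson exactly when the corresponding functions are, because each function is controlled by its values on comparable larger balls.

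\section{Proof of the main results}

We deduce the theorems from three propositions, which are proved in Sections \ref{S.dir}--\ref{S.loc}.

\begin{proposition}\label{P.dir}
Let $U$ be a system of approximate coordinates. Then $(D^*)_{p'}$ is solvable for some $p>1$ if and only if $\vartheta_n$ is Carleson.
\end{proposition}

\begin{proposition}\label{P.nec}
Suppose that $(R)_p$ is solvable. Then $(D^*)_{p'}$ is solvable, a system exists, and every system has Carleson flux.
\end{proposition}

\begin{proposition}\label{P.suf}
If some system has Carleson flux and $(D^*)_{p'}$ is solvable, then $(R)_p$ is solvable.
\end{proposition}

\subsection{Proof of Theorem \ref{T.gen}}
Proposition~\ref{P.nec} shows that (1) implies (3), and (3) clearly implies (2). Assume (2). By Proposition~\ref{P.dir} and (P4), the set of $p$ for which $(D^*)_{p'}$ holds is a nonempty interval $(1,p_0)$. Propositions \ref{P.nec} and \ref{P.suf} now give \eqref{range}, and hence (1).\qed

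\subsection{Proof of Theorem \ref{T.div}}
In case (B) we work in each chart.

\textbf{Step 1.} Let $D\approx\delta$ be the function on $\Omega$ whose pull-back is $r$. By \eqref{rho}, $\nabla D$ is bounded, $\dr_nD\approx1$, and $\delta\nabla^2D$, $\delta\dr_tD$, $\delta^2\nabla\dr_tD$ belong to $CM\cap L^\infty$. By \eqref{Div},
\[
LD=\sum_j\Big[\dv(\dr_jD\,E_j)+\dr_jD\,g_j+(Ae_j-E_j)\cdot\nabla\dr_jD\Big]-\dr_tD .
\]
So $U=(x,D)$ is a system.

\textbf{Step 2.} Put $\FF_j^A(\varphi)=\iint_\Omega Ae_j\cdot\nabla\varphi$. Then $\FF_j=\FF_j^A$ for $j<n$. Let $\varphi\in\CC(q,s)$, and let $\mathbf n$ be the mean of $\nabla D$ over $T_{Cs}(q)$. Then
\begin{equation}\label{normal}
\FF_n(\varphi)=\sum_j\mathbf n_j\FF_j^A(\varphi)+O\big(s^{n+1}\kappa(q,s)\big)
\end{equation}
with $\kappa$ Carleson. Indeed, $\nabla D-\mathbf n$ is handled by Lemma~\ref{L.real}(d). Since $\iint r\dr_t\varphi=0$ in $\HH$, the time term is
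\[
\iint r\TT\varphi=\iint\big((\rho_r-1)\,r\dr_t\varphi-r\rho_t\,\dr_r\varphi\big)=O\big(s^{n+1}\gamma(q,Cs)\big).
\]
The vector $\mathbf n$ is bounded and $\mathbf n_n\approx1$, so \eqref{normal} can be solved for $\FF_n^A$.

\textbf{Step 3.} It remains to compare the two notions of mean zero. The density $J=d\sigma/dx\,dt$ is bounded above and below. Suppose that $\varphi\in\CC(q_Q,K\ell)$ has mean zero for one of the two measures. Subtracting $O(\fw_Q(J))$ times a fixed positive bump gives it mean zero for the other. This changes each flux by $O(|Q|\fw_Q(J))$, and $\fw(J)$ is Carleson.

Thus $U$ has Carleson flux if and only if $\theta_A$ is Carleson. Theorem~\ref{T.gen} completes the proof.\qed

\subsection{Proof of Corollary \ref{C.BM}}
By linearity it is enough to check the two conditions for one product $BM$. We have
\[
\dv(BMe_j)=\dv(BM^2e_j)+\sum_iBe_i\cdot\nabla M^1_{ij},
\]
which gives \eqref{Div}. In $\iint(BM)^T\nabla\varphi$ we may replace $M$ by a bounded constant matrix, with a Carleson error, by Lemma~\ref{L.real}(d). A bounded divergence-free field has a bounded normal trace, so $\iint_\Omega B^T\nabla\varphi=\int_{\pom}\varphi\,\mathbf b\,d\sigma$ with $\mathbf b\in L^\infty$. Lemma~\ref{L.real}(e) and Step 3 above show that $\theta_{BM}$ is Carleson.

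In the last case of the corollary, $x_n$ is a solution. By (P2) and (P3), $\mu$ has a density bounded by $C/|Q_0|$. Hence $p_0=\infty$ by (P4).\qed

\section{Approximation at the boundary and the adjoint Dirichlet problem}\label{S.dir}

Let $u$ solve $\LL u=0$ in $T_R(q)$ and be continuous on its closure. Suppose that $u=\xi'\cdot x$ on $Q_R(q)$, for some $\xi'\in\R^{n-1}$. For $s\le R$ put
\[
m(q,s)=|\xi'|+s^{-1}\|u-\xi'\cdot x\|_{T_s(q)},\qquad m^*(q)=\sup_{s\le R}m(q,s).
\]
The conormal derivative of $u$ is the functional
\[
\Lambda(\varphi)=\iint\big(A\nabla u\cdot\nabla\varphi-(u-\xi'\cdot x)\TT\varphi\big).
\]
Given a system $U$, put
\[
\beta(q,s)=\min_{\lambda\in\R}\,s^{-1}\|u-(\xi',\lambda)\cdot U\|_{T_s(q)},
\]
and let $\xi=\xi(q,s)=(\xi',\lambda)$ be the minimizer. Since $U_n\approx r$ and $|w_j|\lesssim r$, we have $m\approx|\xi|+\beta$.

\begin{lemma}\label{L.flux}
We have $\|\nabla u\|_{T_{s/2}(q)}\lesssim m(q,s)$. For $\varphi\in\CC(q,s/K)$,
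\[
|\Lambda(\varphi)-\xi\cdot\FF(\varphi)|\lesssim s^{n+1}(\beta+\gamma m)(q,s).
\]
\end{lemma}

\begin{proof}
The function $z=u-\xi\cdot U$ vanishes on $Q_s(q)$, and $\LL z=-\sum\xi_j(\dv E_j+g_j)$. We apply the boundary Caccioppoli inequality, treating $g_j$ by Hardy's inequality. This gives $\|\nabla z\|_{T_{s/2}}\lesssim\beta+\gamma m$, and the first claim follows. For the second, the difference in question is $\iint(A\nabla z\cdot\nabla\varphi-z\TT\varphi)$.
\end{proof}

\begin{lemma}\label{L.decay}
There are $\tau\in(0,1)$ and $C$ such that
\[
\beta(q,\tau s)\le\tfrac12\beta(q,s)+C\gamma(q,s)m(q,s).
\]
If $u$ is the Green function in (P3), then also
\[
\frac\beta m(q,\tau s)\le\frac12\,\frac\beta m(q,s)+C\gamma(q,s).
\]
\end{lemma}

\begin{proof}
Take $s=1$. Since $\beta(\tau)\le C_\tau\beta(1)$ and $\beta\lesssim m$, both claims are trivial unless $\gamma\le\gamma_0(\tau)$. Here $\gamma_0(\tau)$ may be as small as we please.

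Let $u_j$ solve $\LL u_j=0$ in $T_1$ and agree with $U_j$ on the parabolic boundary. The energy inequality and Hardy's inequality give $\|u_j-U_j\|_{T_1}\lesssim\gamma$. By the maximum principle, $0\le u_n\le C$. So $u_n$ is locally H\"older continuous, and it is close in $L^2$ to $U_n\approx r$. For small $\gamma_0(\tau)$ it follows that
\begin{equation}\label{un}
u_n(Z_\varrho^\pm)\approx\|u_n\|_{T_\varrho}\approx\varrho\qquad(\tau\le\varrho\le1),
\end{equation}
with constants independent of $\tau$.

The function $z=u-\sum\xi_ju_j$ is a solution that vanishes on $Q_1$. By Moser's estimate, $|z|\lesssim\varepsilon:=\beta+\gamma m$ on $T_{1/2}$. Apply (P2) to $u_n$ and to the solution in $T_{1/2}$ with boundary values $|z|$. This gives $|z|\lesssim\varepsilon u_n$ on $T_{1/(2C_0)}$.

Let $\tau\le\varrho\le1/(2C_0)$, and let $a_-$ and $a_+$ be the infimum and supremum of $z/u_n$ on $T_\varrho$. The functions $a_+u_n-z$ and $z-a_-u_n$ are nonnegative solutions there. One of them is at least $\frac12(a_+-a_-)u_n$ at $Z_\varrho^-$. By (P2) and \eqref{un}, it is at least $c(a_+-a_-)u_n$ on $T_{\varrho/C_0}$. So the oscillation of $z/u_n$ decreases by a fixed factor at each step.

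Iterating, we find $\alpha_0>0$ and $|\lambda'|\lesssim\varepsilon$ such that
\[
|z-\lambda'u_n|\le C\tau^{\alpha_0}\varepsilon u_n\qquad\text{on }T_\tau .
\]
Replacing each $u_j$ by $U_j$ gives
\[
\beta(\tau)\le C\tau^{\alpha_0}\beta(1)+C_\tau\gamma m(1).
\]
If $u=G$, then (P2), (P3) and \eqref{un} give $G\gtrsim m(1)u_n$ on $T_{1/C_0}$. Hence $m(\tau)\ge c\,m(1)$, with $c$ independent of $\tau$. Both claims follow on choosing $\tau$ small.
\end{proof}

Put $\Gamma_R(q)=1+\int_0^{2R}\gamma(q,s)^2ds/s$. Its mean over any cube of side $\approx R$ is bounded. Note that $\beta(q,s)\lesssim\beta(q,s')$ for $s\le s'\le2s$. Iterating Lemma~\ref{L.decay} therefore gives
\begin{equation}\label{sum}
\int_0^R\beta^2\,\frac{ds}s\lesssim(m^*)^2\,\Gamma_R,\qquad\text{and, for }u=G,\qquad\int_0^R\Big(\frac\beta m\Big)^2\frac{ds}s\lesssim\Gamma_R .
\end{equation}

\subsection{Proof of Proposition \ref{P.dir}}
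Fix $Q_0$ and take $u=|Q_0|G$ as in (P3). Then $\xi'=0$, and
\begin{equation}\label{mG}
\Lambda(\varphi)=-|Q_0|\int\varphi\,d\mu,\qquad m(q,s)\approx|Q_0|\,s^{-n-1}\mu(Q_s(q)).
\end{equation}

\emph{Suppose that $\vartheta_n$ is Carleson.} Define
\[
o(q,s)=\sup_{\varphi_0}\Big|\int\varphi_0\,d\mu\Big|\Big/\mu(Q_s(q)).
\]
Here $\varphi_0$ has mean zero, is supported in $Q_{Cs}(q)$, and satisfies $s|\nabla\varphi_0|+s^2|\dr_t\varphi_0|\le1$. Apply Lemma~\ref{L.flux} to $\varphi_0\chi(r/s)$. This bounds $o$ by $\vartheta_n+\beta/m+\gamma$, evaluated at radii comparable to $s$. By \eqref{sum},
\begin{equation}\label{oCarl}
\int_0^{\ell(Q)}\int_{2Q}o(q,s)^2\,\frac{dq\,ds}s\lesssim|Q|\qquad(Q\subset Q_0).
\end{equation}

Let $\mu_s=P_s\mu$, so that $\mu_s\approx s^{-n-1}\mu(Q_s(\cdot))$. We have
\[
\dr_s\mu_s=-\dv_x\big((xP)_s*\mu\big)-2s\,\dr_t\big((tP)_s*\mu\big).
\]
The kernels $xP$, $tP$, $\nabla P$ and $\dr_tP$ all have mean zero. Let $\zeta$ be a cutoff between $Q$ and $2Q$. An integration by parts gives
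\[
\Big|\frac d{ds}\int\zeta\log\mu_s\Big|\lesssim\frac1s\int_{2Q}o(q,s)^2dq+\frac{|Q|}{\ell(Q)}\qquad(s\le\ell(Q)).
\]
Put $\bar\mu=\mu(Q)/|Q|$. By \eqref{oCarl}, $\int\zeta\log(\mu_s/\bar\mu)\ge-C|Q|$. Also $\int\zeta\mu_s/\bar\mu\lesssim|Q|$.

Let $k$ be the density of the absolutely continuous part of $\mu$. By Fatou's lemma, $\fint_Q\log_-(k/\bar\mu)\le C$. So every subset of $Q$ of measure at least $|Q|/2$ has $\mu$-measure at least $c\mu(Q)$. As $\mu$ is doubling, $\mu\in A_\infty$, and (P4) applies.

\emph{Conversely, suppose that $(D^*)_{p'}$ is solvable.} The function $k=|Q_0|\one_{2Q_0^*}\,d\mu/dx\,dt$ satisfies $\|k\|_p\lesssim|Q_0|^{1/p}$, and $m^*\lesssim\mathcal Mk$. By a covering argument, the set of $q\in Q_0$ with $\inf_sm(q,s)<\varepsilon$ has $\mu$-measure $O(\varepsilon)$. By $A_\infty$, its Lebesgue measure is then a small fraction of $|Q_0|$. Hence
\begin{equation}\label{good}
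c\le m(q,s)\le C\ \text{ for all }s\le R_0,\ \text{ outside a subset of }Q_0\text{ of measure }|Q_0|/10 .
\end{equation}

For $q\in Q\subset Q_0$ take $s=K\ell(Q)$, with $K$ large enough for Lemma~\ref{L.flux}. We may assume $s\le R_0/2$. Since $m\lesssim|\lambda|+\beta$ and $\vartheta_{n,Q}\lesssim1$, that lemma gives
\[
m(q,s)\,\vartheta_{n,Q}\lesssim\fw_Q(k)+(\beta+\gamma m)(q,s).
\]
Square this and sum over $Q\ni q$. By \eqref{sum}, \eqref{good}, Lemma~\ref{L.real}(e) and Chebyshev's inequality, $\sum_{Q\subset Q_0}\vartheta_{n,Q}^2\one_Q\le C$ on half of $Q_0$. Lemma~\ref{L.real}(c) finishes the proof.\qed

\section{Consequences of solvability of the Regularity problem}\label{S.nec}

We prove Proposition~\ref{P.nec}. For $u$ as in Section~\ref{S.dir} we have
\begin{equation}\label{mN}
m(q,s)+s^{-1}\sup_{T_s(q)}|u-\xi'\cdot x|\lesssim|\xi'|+\mathcal M(\widetilde N\nabla u)(q)\qquad(2s\le R).
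\end{equation}
To see this, note that $(|u-\xi'\cdot x_q|-C|\xi'|s)_+$ is a subsolution vanishing on $Q_{2s}(q)$. Moser's estimate reduces the supremum to an $L^1$ mean. Then write $u-\xi'\cdot x=\int_0^r\dr_ru$.

\smallskip
\textbf{Step 1. The Dirichlet problem.} This implication is in \cite{DD}; we recall the argument. Given $Q_0$ and $Y$, let $f$ be a nonnegative bump of height $R_0$ and width $\approx R_0$. Place it at distance $\approx R_0$ from $Y$, and earlier than $Y$ by a time $\approx R_0^2$. Then $\|f\|_{\dot L^p_{1,1/2}}\lesssim|Q_0|^{1/p}$.

The solution $u$ with datum $f$ vanishes on $4Q_0^*$, and $u\gtrsim R_0$ near $Y$. By the maximum principle, $|Q_0|G\lesssim u$ outside a Whitney box about $Y$. By (P3) and \eqref{mN},
\[
|Q_0|\,s^{-n-1}\mu(Q_s(q))\lesssim\mathcal M(\widetilde N\nabla u)(q).
\]
Now $(R)_p$ and (P4) give $(D^*)_{p'}$.

\smallskip
\textbf{Step 2. Test solutions.} For $j<n$, solve the problem with datum $(x_j-x_j(q_{Q_0}))\zeta$, where $\zeta$ is a cutoff at scale $R_0$ equal to $1$ on $8Q_0^*$. Add the constant $x_j(q_{Q_0})$ and call the result $u_j$. Let $m_j$ be its function $m$, with $\xi'=e_j$. By $(R)_p$ and \eqref{mN},
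\begin{equation}\label{mj}
\fint_{Q_0^*}(m_j^*)^p\lesssim1 .
\end{equation}
Let $u_n=|Q_0|G$. The proof of \eqref{good} did not use a system. Combining it with \eqref{mN} and (P3), we find a set $\mathcal G_0\subset Q_0$ with $|\mathcal G_0|\ge|Q_0|/2$ and the following property. Whenever $Q\subset Q_0$ meets $\mathcal G_0$,
\begin{equation}\label{tree}
|u_j-x_j|\lesssim\ell(Q)\quad(j<n),\qquad u_n\approx\ell(Q)\qquad\text{on }W_Q^* .
\end{equation}

\smallskip
\textbf{Step 3. Existence of a system.} We use a corona decomposition in the sense of \cite{DS}. The cubes $Q\subset Q_0$ that meet $\mathcal G_0$ form a tree with top $Q_0$. The maximal remaining subcubes have total measure at most $|Q_0|/2$. We make them the tops of new trees and continue.

To exhaust the grid, choose an increasing chain of cubes in each dyadic quadrant. Start the procedure at the first cube of the chain and at the siblings of all its members. Let each later member of the chain be a tree by itself. The tops form a Carleson family. Each $Q$ receives solutions $u_j^Q$ satisfying \eqref{tree}, namely those attached to the top of its tree.

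Call $Q$ \emph{transitional} if it has a neighbour $Q'$ in another tree. Then one of $Q,Q'$ is not contained in the top $T$ of the other. So $Q$ lies within $C\ell(Q)$ of $\dr T$, and $\ell(T)\gtrsim\ell(Q)$. For each $T$, such cubes have total measure $O(|T|)$.

Within a given cube $Q_1$, the tops of side at most $\ell(Q_1)$ therefore contribute $O(|Q_1|)$. The larger tops also contribute $O(|Q_1|)$, since their boundaries lie in the dyadic grid of side $\ell(Q_1)$. So the transitional cubes form a Carleson family.

Put $U_j=\sum_Q\eta_Qu_j^Q$. Let $w_j^Q=u_j^Q-x_j$ for $j<n$, and $w_n^Q=u_n^Q$. The size conditions of Definition~\ref{D.sys} follow from \eqref{tree}. Moreover $\LL U_j=\dv E_j+g_j$ with
\[
E_j=\sum_Qw_j^QA\nabla\eta_Q,\qquad g_j=\sum_Q\big(A\nabla u_j^Q\cdot\nabla\eta_Q-w_j^Q\TT\eta_Q\big).
\]
Both sums vanish on $W_Q'$ unless $Q$ is transitional. In every case $\|E_j\|_{W_Q'}+\|rg_j\|_{W_Q'}\lesssim1$, by Caccioppoli's inequality. So $U$ is a system.

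\smallskip
\textbf{Step 4. The flux of an arbitrary system.} By Step 1 and Proposition~\ref{P.dir}, $\vartheta_n$ is Carleson. Fix $j<n$ and take $u=u_j$.

The functional $\Lambda$ vanishes on test functions supported away from the boundary. So $\Lambda(\varphi)=\Lambda(\varphi\chi(r/\varepsilon))$ for every $\varepsilon>0$. Use the gradient bound of Lemma~\ref{L.flux} at scale $\approx\varepsilon$, and let $\varepsilon\to0$. This gives $|\Lambda(\varphi)|\lesssim\int m_j^*|\varphi|\,dx\,dt$. Hence $\Lambda(\varphi)=\int k\varphi\,dx\,dt$ on $Q_0^*$, with $|k|\lesssim m_j^*\one_{Q_0^*}$.

Since $\xi=e_j+\lambda e_n$ and $|\lambda|\lesssim m_j^*$, Lemma~\ref{L.flux} gives, for $q\in Q\subset Q_0$,
\[
\vartheta_{j,Q}\lesssim m_j^*(q)\,\vartheta_{n,Q}+\fw_Q(k)+(\beta+\gamma m_j)(q,K\ell(Q)).
\]
By \eqref{mj}, \eqref{sum} and Lemma~\ref{L.real}(e), the sum of the squares over $Q\ni q$ is bounded on half of $Q_0$. By Lemma~\ref{L.real}(c), $\vartheta_j$ is Carleson.\qed

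\section{Almost solutions and the square function}\label{S.alm}

In this section $U$ is a system with Carleson flux. Let $\kappa_Q$ be the sum of $\gamma_{Q'}+\sum_j\vartheta_{j,Q'}$ over the neighbours $Q'$ of $Q$, including $Q$ itself. This is a bounded Carleson sequence.

\subsection{The averaged flux}
For $\varphi\in C_c^\infty(\HH)$ put $\tilde\varphi(x,r,t)=\int_r^\infty\varphi(x,y,t)\,dy$. Define the bounded numbers
\[
b^0_{j,Q}=-\FF_j(\tilde\eta_Q)\Big/\iint\eta_Q .
\]

\begin{lemma}\label{L.pos}
There is $c_1>0$ such that $b^0_{n,Q}\ge2c_1-C\gamma_Q$.
\end{lemma}

\begin{proof}
Take $\ell=1$. Let $\varphi_0\ge0$ be the boundary value of $\tilde\eta_Q$, so that $\int\varphi_0=\iint\eta_Q\approx1$. For small $\varepsilon$ put $\varphi_1=\varphi_0\chi(U_n/\varepsilon)$. Since $U_n\approx r$, the function $\varphi_1-\tilde\eta_Q$ has compact support in $\HH$. Testing the equation for $U_n$ with it gives
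\[
\iint A\nabla U_n\cdot\nabla(\varphi_1-\tilde\eta_Q)+\langle\TT U_n,\varphi_1-\tilde\eta_Q\rangle=O_\varepsilon(\gamma_Q).
\]

Let $\zeta=1-\chi(Kr/\varepsilon)$, which equals $1$ on that support. Let $H(s)=-\int_s^\infty\chi(y/\varepsilon)\,dy$. By the chain rule the time term equals
\[
-\iint H(U_n)\TT(\varphi_0\zeta)+\iint U_n\TT(\tilde\eta_Q\zeta)=\iint U_n\TT\tilde\eta_Q+O(\varepsilon^2)+O_\varepsilon(\gamma_Q).
\]
Here the last error collects the terms containing $\rho_t\dr_r\zeta$. Therefore
\[
-\FF_n(\tilde\eta_Q)=\frac1\varepsilon\iint\varphi_0\,|\chi'(U_n/\varepsilon)|\,A\nabla U_n\cdot\nabla U_n+O(\varepsilon)+O_\varepsilon(\gamma_Q).
\]

On almost every vertical line we have
\[
\frac1\varepsilon\int|\chi'(U_n/\varepsilon)|\,\dr_rU_n\,dr=1,\qquad\frac1\varepsilon\int|\chi'(U_n/\varepsilon)|\,dr\lesssim1 .
\]
By Cauchy--Schwarz and ellipticity, the main term is at least $c\int\varphi_0$, with $c$ independent of $\varepsilon$. Now fix $\varepsilon$ small.
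\end{proof}

Put $b_{n,Q}=\max(b^0_{n,Q},c_1)$, and $b_{j,Q}=b^0_{j,Q}$ for $j<n$. By the lemma, $|b_{j,Q}-b^0_{j,Q}|\lesssim\gamma_Q$.

Let $\varphi\in C_c^\infty(W_Q^*)$ satisfy $\ell|\nabla\varphi|+\ell^2|\dr_t\varphi|\le1$. Subtract from it a multiple of $\eta_Q$ to make its integral zero. The corresponding $\tilde\varphi$ then has mean zero on the boundary, so the definition of $\vartheta_j$ applies. This gives
\begin{equation}\label{avg}
\Big|\FF_j(\tilde\varphi)+b_{j,Q}\iint\varphi\Big|\lesssim\kappa_Q\,\ell\,|Q| .
\end{equation}
In particular $|b_{j,Q}-b_{j,Q'}|\lesssim\kappa_Q$ for neighbours.

For a smooth function $\xi$ write
\[
|\xi|_Q=\sup_{W_Q'}|\xi|,\qquad[\xi]_Q=\sup_{W_Q'}\sum_{1\le|\alpha|+i\le2}\ell^{|\alpha|+2i}|\dr_X^\alpha\dr_t^i\xi| .
\]
The functions $b_j=\sum_Qb_{j,Q}\eta_Q$ are bounded. They satisfy $b_n\ge c_1$ and $[b_j]_Q\lesssim\kappa_Q$.

\begin{lemma}\label{L.bil}
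For smooth $\xi$ and $v\in C_c^\infty(\HH)$,
\[
\Big|\iint\xi\,\big(A\nabla U_j\cdot\nabla v-w_j\TT v\big)-\iint\xi\,b_j\,\dr_rv\Big|\lesssim\sum_Q\big([\xi]_Q+\kappa_Q|\xi|_Q\big)[v]_Q\,|Q| .
\]
\end{lemma}

\begin{proof}
Write
\[
A\nabla U_j\cdot\nabla v-w_j\TT v=V'\cdot\nabla_xv+V_n\dr_rv+V_0\dr_tv .
\]
Then $|V_0|\lesssim r$, and $V'$ has bounded $L^2$ averages on Whitney boxes.

Let $\varphi=\xi\,\dr_rv$. Use $\xi\nabla_xv=-\int_r^\infty\dr_y(\xi\nabla_xv)\,dy$, and the same formula for $\xi\dr_tv$. The terms with $V_n$ cancel, and so do those with second derivatives of $v$. We obtain
\begin{multline*}
\iint\xi\,(V'\cdot\nabla_xv+V_n\dr_rv+V_0\dr_tv)+\FF_j(\tilde\varphi)\\
=\iint V'\cdot\int_r^\infty(\nabla_x\xi\,\dr_yv-\dr_y\xi\,\nabla_xv)\,dy+\iint V_0\int_r^\infty(\dr_t\xi\,\dr_yv-\d_y\xi\,\dr_tv)\,dy ,
\end{multline*}
where $\d_y=\dr_y$ denotes the vertical derivative.

Consider the part of the inner integrals that comes from $W_Q$. It is supported in $Q\times(0,2\ell)$. It is $O(\ell^{-1}[\xi]_Q[v]_Q)$ in the first term and $O(\ell^{-2}[\xi]_Q[v]_Q)$ in the second. Over that box, $|V'|$ has integral $O(\ell|Q|)$ and $|V_0|$ has integral $O(\ell^2|Q|)$. So the right-hand side is $O(\sum[\xi]_Q[v]_Q|Q|)$.

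Finally, apply \eqref{avg} to each $\eta_Q\varphi$. Its normalizing constant is $O(\ell^{-1}(|\xi|_Q+[\xi]_Q)[v]_Q)$. Summing in $Q$ gives $\FF_j(\tilde\varphi)=-\iint b_j\varphi$, up to the stated error.
\end{proof}

\subsection{Almost solutions}
Let $F_0$ be smooth in $\HH$, and let $b_0\in\{0,1\}$. Define
\begin{equation}\label{F}
\xi_j=\dr_jF_0\quad(j<n),\qquad\xi_n=\frac1{b_n}\Big(b_0-\sum_{j<n}b_j\xi_j\Big),\qquad F=F_0+\sum_{j=1}^n\xi_jw_j .
\end{equation}
The choice of $\xi_n$ makes the averaged flux $\sum b_j\xi_j$ equal to the constant $b_0$. Put
\[
\fs_Q=|\dr_rF_0|_Q+\ell|\dr_tF_0|_Q+[\nabla_xF_0]_Q,\qquad\fn_Q=b_0+|\nabla_xF_0|_Q,\qquad\fe_Q=\fs_Q+\kappa_Q\fn_Q .
\]
Then $|\xi_j|_Q\lesssim\fn_Q$ and $[\xi_j]_Q\lesssim\fe_Q$. For a function $v$ put
\[
v_Q=\fint_{W_Q}v,\qquad\fv_Q(v)=\|v-v_Q\|_{W_Q^*}+\ell\|\nabla v\|_{W_Q^*} .
\]

\begin{lemma}\label{L.almost}
We have $\LL F=\dv E^F+g^F$ with $\|E^F\|_{W_Q'}+\|rg^F\|_{W_Q'}\lesssim\fe_Q$. If $v$ has compact support in $\HH$ and $v,\nabla v\in L^2$, then
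\begin{equation}\label{key}
|\langle\LL F,v\rangle|\lesssim\sum_Q\big(\fe_Q\,\fv_Q(v)+\kappa_Q\fs_Q|v_Q|\big)|Q| .
\end{equation}
\end{lemma}

\begin{proof}
We sum over repeated indices. We have $A\nabla F=\xi_jA\nabla U_j+E^0$, where $E^0=A(e_n\dr_rF_0+w_j\nabla\xi_j)$ is $O(\fe_Q)$ on $W_Q'$. Hence
\[
\LL F=\dv(E^0+\xi_jE_j)+\xi_jg_j+(A\nabla U_j-E_j)\cdot\nabla\xi_j-\TT F_0-w_j\TT\xi_j .
\]
This proves the first claim.

Let $\bar v=\sum v_Q\eta_Q$. Then $[\bar v]_Q\lesssim\fv_Q(v)$, and
\[
\|v-\bar v\|_{W_Q'}+\ell\|\nabla(v-\bar v)\|_{W_Q'}\lesssim\fv_Q(v).
\]
So the first claim proves \eqref{key} for the pairing with $v-\bar v$. For the smooth part,
\[
\langle\LL F,\bar v\rangle=-\iint E^0\cdot\nabla\bar v-\iint\xi_j\big(A\nabla U_j\cdot\nabla\bar v-w_j\TT\bar v\big)-\iint\bar v\,\TT F_0 .
\]
The first integral obeys \eqref{key}. By Lemma~\ref{L.bil}, the second equals $b_0\iint\dr_r\bar v=0$, up to an admissible error.

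In the third integral, replacing $\TT$ by $\dr_t$ costs $O(\sum\kappa_Q\fs_Q(|v_Q|+\fv_Q)|Q|)$. Two integrations by parts then give
\[
\iint\bar v\,\dr_tF_0=\iint r\,(\dr_rF_0\,\dr_t\bar v-\dr_tF_0\,\dr_r\bar v)=O\Big(\sum\fs_Q\fv_Q|Q|\Big).\qedhere
\]
\end{proof}

Taking $F_0=0$ and $b_0=1$, we obtain a function $\phi=U_n/b_n\approx r$. It satisfies $\|\nabla\phi\|_{W_Q}\lesssim1$ and
\begin{equation}\label{phi}
|\langle\LL\phi,v\rangle|\lesssim\sum_Q\kappa_Q\,\fv_Q(v)\,|Q| .
\end{equation}

\subsection{The square function of adjoint solutions}

\begin{lemma}\label{L.SN}
Let $\LL^*v=-h$, with $v$ and $h$ locally bounded. Put $h_Q=\ell^2\sup_{W_Q^{**}}|h|$, $a_Q=\sup_{W_Q^{**}}|v|+h_Q$ and $H_1=\sum h_Q\one_Q$. Then, for $1<p<\infty$,
\[
\|\Sq\fv(v)\|_p\lesssim\|\Nq a\|_p+\|H_1\|_p .
\]
\end{lemma}

\begin{proof}
Write $\fv_Q=\fv_Q(v)$. Test the equation with a spatial bump divided by $\rho_r$. This controls the variation in time of the spatial means of $v$. Together with the Poincar\'e and Caccioppoli inequalities, it gives
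\begin{equation}\label{poinc}
\fv_Q\lesssim\ell\|\nabla v\|_{W_Q^*}+h_Q\lesssim a_Q .
\end{equation}
Fix $\alpha\in(1,2]$ with $\alpha<p$. We claim that, for every $Q_0$,
\begin{equation}\label{loc}
\sum_{Q\subset Q_0}a_Q^{\alpha-2}\fv_Q^2|Q|\lesssim\int_{KQ_0}\big((\Nq a)^\alpha+(\Nq a)^{\alpha-1}H_1\big).
\end{equation}

Let $\zeta$ be the sum of the $\eta_Q$ over the cubes $Q\subset Q_0$ with $\ell(Q)\ge\varepsilon$. Call $Q$ \emph{inner} if $\zeta=1$ on $W_Q^*$. Call it an \emph{edge} cube if $\zeta$ is neither identically $0$ nor identically $1$ there. The edge cubes lie in $KQ_0$ and form a Carleson family, uniformly in $\varepsilon$. By Lemma~\ref{L.real}(a),
\[
\sum_{\rm edge}a_Q^\alpha|Q|+\sum_{\rm inner}\kappa_Q^2a_Q^\alpha|Q|\lesssim\int_{KQ_0}(\Nq a)^\alpha .
\]

Put $\Upsilon=(v^2+\varepsilon_1^2)^{\alpha/2}$, and let primes denote derivatives with respect to $v$. We increase $a_Q$ by $\varepsilon_1$ for now, and let $\varepsilon_1\to0$ at the end. Since $\LL^*\Upsilon=\Upsilon''A\nabla v\cdot\nabla v-\Upsilon'h$,
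\begin{multline*}
\iint\Upsilon''A\nabla v\cdot\nabla v\,\phi\zeta=\iint\Upsilon'h\,\phi\zeta+\langle\LL\phi,\Upsilon\zeta\rangle\\
+\iint\big(\Upsilon A\nabla\phi\cdot\nabla\zeta-\phi A\nabla\zeta\cdot\nabla\Upsilon-\Upsilon\phi\,\TT\zeta\big).
\end{multline*}
On $W_Q^*$ we have $|\Upsilon'|\lesssim a_Q^{\alpha-1}$ and $\Upsilon''\gtrsim a_Q^{\alpha-2}$. The last integral is $O(\sum_{\rm edge}a_Q^\alpha|Q|)$. Also $\fv_Q(\Upsilon\zeta)$ is $O(a_Q^{\alpha-1}\fv_Q)$ for inner cubes and $O(a_Q^\alpha)$ for edge cubes. Thus \eqref{phi} and \eqref{poinc} give
\[
\sum_{\rm inner}a_Q^{\alpha-2}\fv_Q^2|Q|\lesssim\sum_{\rm inner}\kappa_Qa_Q^{\alpha-1}\fv_Q|Q|+\sum_{\rm inner}a_Q^{\alpha-1}h_Q|Q|+\sum_{\rm edge}a_Q^\alpha|Q| .
\]
These sums are finite, so Young's inequality lets us absorb the first term on the right. Letting $\varepsilon_1\to0$ and $\varepsilon\to0$ proves \eqref{loc}.

Now apply Lemma~\ref{L.real}(b) with exponent $p/\alpha$. The lemma follows from H\"older's inequality and the pointwise bound $\Sq\fv\le(\Nq a)^{1-\alpha/2}\,\Sq(a^{\alpha/2-1}\fv)$.
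\end{proof}

\section{Solvability of the Regularity problem}\label{S.reg}

We prove Proposition~\ref{P.suf}. Let $u$ be the solution with compactly supported Lipschitz datum $f$, and abbreviate $\|f\|=\|f\|_{\dot L^p_{1,1/2}}$.

\smallskip
\textbf{Step 1. The extension.} Use \eqref{F} with $b_0=0$ and $F_0=\chi(r/R)P_rf$. Then $F$ is continuous and compactly supported in $\overline\HH$, with boundary values $f$. The sequence $\fe$ is bounded. We claim that
\begin{equation}\label{LP}
\|\Sq\fs\|_p+\|\Nq\fn\|_p+\|\Sq\fe\|_p\lesssim\|f\|+R^{-1}\|f\|_p .
\end{equation}

Let $\mathbb D$ be the multiplier given by a smooth parabolic norm. Then $\|\mathbb Df\|_p\approx\|f\|$, by the theorem of Fabes and Rivi\`ere recalled in \cite[Section 2]{DLP}. Each scaled derivative of $P_rf$ that occurs in $\fs$ has the form $k_r*\mathbb Df$. Here $\hat k$ is a Schwartz function vanishing to parabolic order two at the origin, divided by the parabolic norm. For $\dr_rP_rf$ this uses that $P$ is even.

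So $k$ has mean zero, and $k$ and its derivatives decay like the $(-n-2)$th power of the parabolic distance. Littlewood--Paley theory bounds these terms. The derivatives of $\chi(r/R)$ contribute $O(\|\nabla_xf\|_p+R^{-1}\|f\|_p)$. Finally, $\Nq\fn\lesssim\mathcal M(\nabla_xf)$, and Lemma~\ref{L.real}(a) bounds $\Sq\fe$. This proves \eqref{LP}. Choose $R$ so large that its right-hand side is $O(\|f\|)$.

\smallskip
\textbf{Step 2. Linearization.} Let $z=u-F$. Cover $\Omega$ by Whitney boxes $W$ of side $\ell_W$, small enough that $4W$ is again a Whitney box. Let $\Delta_W$ be a surface ball of radius $K\ell_W$ centred at a boundary point nearest to $W$. Interior estimates give
\[
\|\nabla u\|_W\lesssim z_W+\ell_W^{-1}\osc_{2W}F,\qquad z_W:=\ell_W^{-1}\fint_{2W}|z| .
\]
The oscillation term is controlled by $\fn_Q+\fs_Q$ for nearby cubes $Q$, and hence by \eqref{LP}. So it suffices to show that $\|z^*\|_p\lesssim\|f\|$, where $z^*=\max_Wz_W\one_{\Delta_W}$ and the maximum runs over an arbitrary finite family.

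Choose $k\ge0$ with $\|k\|_{p'}=1$ and $\|z^*\|_p=\int z^*k$. Sorting points according to the box at which the maximum is attained, we get
\[
\|z^*\|_p=\sum_Wc_Wz_W,\qquad c_W=\int_{S_W}k ,
\]
with disjoint sets $S_W\subset\Delta_W$. Let $H_2=\sum c_W\one_{2\Delta_W}/\sigma(\Delta_W)$. For $\varphi\ge0$ we have $\int H_2\varphi\lesssim\int k\,\mathcal M\varphi$, so $\|H_2\|_{p'}\lesssim1$. Thus
\[
\|z^*\|_p=\iint_\Omega zh,\qquad h=\sum_Wh_W,\qquad h_W=\frac{c_W}{\ell_W|2W|}\,\one_{2W}\operatorname{sgn}z .
\]

\smallskip
\textbf{Step 3. The adjoint potential.} Let $v_W(Y)=\iint G(Z,Y)h_W(Z)\,dZ$, and let $v=\sum v_W$. Then $L^*v=-h$. Each time slice of $G(\cdot,Y)$ has integral at most one, so $|v_W|\lesssim c_W\ell_W^{-n-1}$.

Outside $2W$, the function $v_W$ is an adjoint solution that vanishes on $\pom$ and for large times. By (P1) and the maximum principle,
\[
|v_W(Y)|\lesssim c_W\ell_W^{-n-1}\,\omega_*^Y(\Delta_W)\qquad(Y\in\Omega).
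\]
So $|v|$ is dominated by an adjoint solution with a continuous datum bounded by $CH_2$. Hence $(D^*)_{p'}$ gives $\|Nv\|_{p'}\lesssim1$.

In the notation of Lemma~\ref{L.SN}, applied with $\rho_rh$, we also have $H_1\lesssim H_2$ if $K$ is large. Therefore
\begin{equation}\label{vest}
\|\Nq a\|_{p'}+\|\Sq\fv(v)\|_{p'}\lesssim1 .
\end{equation}

\smallskip
\textbf{Step 4. Conclusion.} Both $z$ and $v$ vanish continuously on the boundary. We have $\LL z=-\dv E^F-g^F$, with $E^F,rg^F\in L^2(\HH)$. The boundary Caccioppoli and Hardy inequalities show that $\nabla z$, $z/r$, $\nabla v$ and $v/r$ are square integrable on bounded subsets of $\HH$.

Put $\zeta_\varepsilon=1-\chi(r/\varepsilon)$. Test the equation for $z$ with $v\zeta_\varepsilon$, and that for $v$ with $z\zeta_\varepsilon$. There is no contribution at infinity: the product $zv$ has bounded support in time, and both factors have Gaussian decay in space. The terms with derivatives of $\zeta_\varepsilon$ tend to zero, by the integrability just noted. Hence
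\[
\iint_\Omega zh=\lim_{\varepsilon\to0}\langle\LL F,v\zeta_\varepsilon\rangle .
\]

Apply \eqref{key}. The cutoff adds only $O(\sum_{\ell(Q)\approx\varepsilon}\fe_Q|v_Q||Q|)$. This tends to zero, since $F$ has compact support and $v$ vanishes on the boundary. By the Cauchy--Schwarz and H\"older inequalities, Lemma~\ref{L.real}(a), \eqref{LP} and \eqref{vest},
\[
\|z^*\|_p\lesssim\|\Sq\fe\|_p\|\Sq\fv(v)\|_{p'}+\|\Sq\fs\|_p\|\Sq(\kappa a)\|_{p'}\lesssim\|f\| .
\]
This proves $(R)_p$.\qed

\section{Localization on bounded Lipschitz cylinders}\label{S.loc}

Let $\Omega$ be of type (B). In a chart, $\Omega$ agrees with a graph domain whose function $\psi$ is independent of time. We use only the dyadic cubes in that chart whose side is at most a fixed small multiple of $r_0$, and we restrict all sequences to them.

Facts (P1)--(P4) hold at these scales, and local reverse H\"older estimates suffice in (P4). The estimates of Sections \ref{S.dir}--\ref{S.alm} involve only a cube and a bounded dilate of it. The trees of Section~\ref{S.nec} now start from the cubes of the largest size. Carleson estimates at larger radii follow by covering. So Propositions \ref{P.dir} and \ref{P.nec} hold with the same proofs, and so do the lemmas of Section~\ref{S.alm}.

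For Proposition~\ref{P.suf} we change Step 1 of Section~\ref{S.reg}. Let $\bar f(t)$ be the mean of $f(\cdot,t)$ over $\dr\mathcal O$. Let $f_0$ be its convolution with a fixed compactly supported mollifier in time. Poincar\'e's inequality on the connected set $\dr\mathcal O$ and the multiplier theorem on $\R$ give
\[
\|f-f_0\|_p+\|f_0'\|_p+\|f_0''\|_p+\|D_t^{1/2}f_0\|_p\lesssim\|f\| .
\]

Take a smooth spatial partition of unity $\zeta_i$ near $\dr\mathcal O$, subordinate to the cylinders $\mathcal Z_i$. The functions $f_i=\zeta_i(f-f_0)$ satisfy $\|f_i\|+\|f_i\|_p\lesssim\|f\|$. Let $F_i$ be the extension of $f_i$ from Step 1, constructed in the $i$th chart with $R$ a small multiple of $r_0$. It is supported in that chart, and \eqref{LP} holds for it. Put $F=f_0(t)+\sum_iF_i$.

Steps 2 and 3 of Section~\ref{S.reg} were carried out in $\Omega$ and are unchanged. Step 4 applies to each $F_i$ in its chart. Two new terms appear. In Step 2, the oscillation of $f_0$ contributes $\sup_{|s-t|\le C}|f_0'(s)|$, whose $L^p$ norm is $O(\|f_0'\|_p+\|f_0''\|_p)$. In Step 4, $Lf_0=-f_0'$ contributes
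\[
\iint_\Omega|f_0'||v|\lesssim\|f_0'\|_p\,\|Nv\|_{p'} .
\]
Both are $O(\|f\|)$. This completes the proof of the three propositions, and of the main results.\qed

\appendix
\section{The flux condition cannot be omitted}\label{S.ex}

We use an oscillating construction of the kind introduced by Modica and Mortola \cite{MM}. Let $\Omega=\R^n_+\times\R$. Fix $\zeta\in C_c^\infty(-1,1)$ with $0\le\zeta\le1$ and $\zeta=1$ on $[-1/2,1/2]$. Choose $r_i\downarrow0$ so fast that the intervals $(r_ie^{-i^2},r_ie^{i^2})$, $i\ge2$, are disjoint subsets of $(0,1)$. For $0<\varepsilon<1/2$ and $k\in\{1,n\}$ put
\[
g(X)=\sum_{i\ge2}\zeta\Big(\frac{\log(x_n/r_i)}{i^2}\Big)\sin\frac{x_1}{r_i},\qquad A=I+\varepsilon g\,e_ne_k^T .
\]
Then $\dv(Ae_k)=\varepsilon\dr_ng$, and the other columns are divergence free. Moreover
\[
\int_0^\infty\sup_x|x_n\dr_ng|^2\,\frac{dx_n}{x_n}\lesssim\sum_ii^{-2}<\infty .
\]
So \eqref{Div} holds, with a Carleson norm as small as we like.

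Take $\varphi=\varphi_0(x,t)\chi(x_n/r_i)$ with $\int\varphi_0=0$. Since $g=\sin(x_1/r_i)$ for $r_i\le x_n\le2r_i$,
\[
\iint_\Omega Ae_k\cdot\nabla\varphi=-\varepsilon\int\varphi_0\,\sin(x_1/r_i)\,dx\,dt .
\]
A suitable $\varphi_0$ at scale $r_i$ shows that $\theta_A(q,r)\ge c\varepsilon$ for all $q$ and all $r\in[Cr_i,2Cr_i]$. So $\theta_A$ is not Carleson. By Theorem~\ref{T.div}, $(R)_p$ fails for every $p$.

If $k=n$, the matrix is diagonal, and Proposition~\ref{P.dir} shows that the adjoint Dirichlet problem also fails for every exponent. If $k=1$, then $x_n$ is a solution, so $(D^*)_p$ holds for every $p$, as in the proof of Corollary~\ref{C.BM}. Thus the condition on $\theta_A$ cannot be replaced by solvability of the adjoint Dirichlet problem either.

\end{document}
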